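# A short proof of Levine's comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine proved that the constant functor from spectra to motivic spectra over an algebraically closed field of characteristic zero is fully faithful. We give a short proof that uses no slice filtration, Adams spectral sequence, framed motives or realization functor. The torsion part follows from Gabber-type rigidity, classical étale cohomology and a count of poles on a curve. The proof works in every characteristic, once the characteristic is inverted.

## 1. Introduction

Let $k$ be an algebraically closed field of exponential characteristic $p$, so that $p=1$ in characteristic zero. Let $c\colon \mathrm{SH}\to \mathrm{SH}(k)$ be the constant functor.

**Theorem.** *The functor $c\colon \mathrm{SH}[1/p]\to \mathrm{SH}(k)[1/p]$ is fully faithful. In particular, if $k$ has characteristic zero, then $c\colon \mathrm{SH}\to \mathrm{SH}(k)$ is fully faithful.*

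### Previous proofs

The characteristic zero case is the main theorem of Levine [L1]. I know of three approaches to it.

1. **Slices.** Levine compares the slice tower of the sphere with its Betti realization. He uses the computation of the zero slice, the structure of slices as motives, and the Suslin–Voevodsky theorem. He also uses the convergence of the slice tower [L2], whose proof rests on the homotopy coniveau tower and the Bloch–Kato conjecture. Zargar [Z] extended this method to all characteristics.

2. **Adams spectral sequences.** Dugger–Isaksen [DI] and Hu–Kriz–Ormsby [HKO] compare the 2-completed groups, using the motivic Steenrod algebra. Wilson–Østvær [WØ] use such spectral sequences to deduce the case $p>1$ from Levine's theorem.

3. **Framed motives.** Druzhinin–Sande [DS] reprove the $\ell$-complete comparison through étale descent. They use the reconstruction of motivic spectra from framed correspondences [GP, EHKSY] and Bachmann's rigidity theorem [B].

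### What is new

The theorem is known, and the contribution here is the proof. Its main step is a direct geometric proof of the following fact (Proposition 5).

> If a complex $C$ of presheaves of $\mathbb F_\ell$-vector spaces is étale locally acyclic, then its motivic suspension spectrum has no homotopy groups in weight zero.

The idea is as follows. A homotopy class is assembled from sections $f\otimes a$ defined locally on schemes $S\times\mathbb G_m^n$. Here $f$ is a map to $\mathbb P^n/(\mathbb P^n-0)$ and $a$ is a section of $C$. Let $t$ denote the coordinates of $\mathbb G_m^n$. Replacing $f$ by the homotopic map $f-t^N$, with $N$ large, makes its zero locus quasi-finite over $S$. Along such a locus, every étale cover becomes a Nisnevich cover after an alteration of $S$. So an alteration kills the section, and rigidity shows that no information is lost in this way.

A short duality argument then gives the theorem with $\mathbb F_\ell$-coefficients, and the Hurewicz theorem gives it integrally. Beyond the foundations of the subject, the only inputs are (A), (B) and (C) in §2. Motives occur only in the rational input (C), which Levine's proof also uses.

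Several ideas are borrowed. Combining rigidity with the $h$-topology is due to Suslin–Voevodsky [SV]. Moving to quasi-finite supports is due to Suslin [S]. Intersecting with the graph of a high power comes from Voevodsky's cancellation theorem [V2]. Étale descent in weight zero is also the route taken in [DS].

## 2. Notation and inputs

Schemes are separated and of finite type over $k$. We work in stable $\infty$-categories. We write $\mathrm{Hom}$ for homotopy classes of maps, $\mathrm{Hom}^*$ for the graded version, and $\mathrm{RHom}$ for mapping complexes or spectra.

Let $\Lambda$ be a prime field or the sphere spectrum $\mathbb S$. Let $\mathcal D$ be the category of presheaves of $\Lambda$-module spectra on smooth schemes. When $\Lambda$ is a field, this is the derived category of presheaves of vector spaces. Write $\Lambda(X)$ for the free presheaf on $X$. Write $K_{\rm Nis}$ and $K_{\text{ét}}$ for the presheaves of Nisnevich and étale hypercohomology of $K\in\mathcal D$.

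Let $\mathcal D^{\rm eff}$ be the localization of $\mathcal D$ whose local objects are the $\mathbb A^1$-invariant presheaves with Nisnevich descent. Put $\mathbb G=\Lambda(\mathbb G_m)/\Lambda(\{1\})$ and $\mathbb G^n=\mathbb G^{\otimes n}$. Inverting $\mathbb G$ gives a category $\mathcal D^{\rm st}$ with compact unit $\mathbf 1$. Let $\sigma$ denote the symmetric monoidal functor from $\mathcal D$, or from $\mathcal D^{\rm eff}$, to $\mathcal D^{\rm st}$. Let $\omega$ be its right adjoint.

For $\Lambda=\mathbb S$ we have $\mathcal D^{\rm st}=\mathrm{SH}(k)$. For a field $\Lambda$, it is the category of $c(H\Lambda)$-modules in $\mathrm{SH}(k)$. This is the stable $\mathbb A^1$-derived category, defined without transfers.

We use the following foundational facts [MV, V1, R].

**(F1)** The localization functor $\mathcal D\to\mathcal D^{\rm eff}$ is given by
$$LK(X)=|K_{\rm Nis}(\Delta^\bullet\times X)|,$$
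where $\Delta^\bullet$ is the algebraic cosimplicial simplex. Indeed, Nisnevich descent is a Mayer–Vietoris condition, so in a stable category it is preserved by colimits. For the same reason $\Lambda(X)$ is compact in $\mathcal D^{\rm eff}$.

**(F2)** Applying $\sigma$ and cancelling $\mathbb G^n$ gives
$$\operatorname{colim}_n\mathrm{RHom}_{\rm eff}(\mathbb G^n,\mathbb G^n\otimes K)\simeq \mathrm{RHom}(\mathbf 1,\sigma K).$$

**(F3)** Write $\mathbb P^n=\mathbb A^n\cup\mathbb P^{n-1}$ and put
$$P=\Lambda(\mathbb P^n)/\Lambda(\mathbb P^{n-1}),\qquad Q=\Lambda(\mathbb P^n)/\Lambda(\mathbb P^n-0).$$
In $\mathcal D^{\rm eff}$, the projection $q\colon P\to Q$ is an isomorphism and $Q\simeq\mathbb G^n[n]$.

**(F4)** The Nisnevich cohomological dimension of $X$ is at most $\dim X$.

We also cite the following results, in which $\ell\ne p$ is a prime.

**(A) Rigidity** [AD, Theorem 1.2]. *Let $E\in \mathrm{SH}(k)$ satisfy $\ell\cdot\mathrm{id}_E=0$, and let $x$ be a closed point of a smooth scheme $X$. Then restriction to $x$ is an isomorphism $E^{*,*}(\mathcal O^h_{X,x})\to E^{*,*}(k)$.*

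Here the left side is the colimit over étale neighbourhoods of $x$. The proof in [AD] follows the classical argument of Suslin and Gabber, using explicit transfers and the Picard group of a relative curve. The statement holds in all weights, including those where the comparison with topology fails, and it does not compute $E^{*,*}(k)$.

**(B) Alterations and étale cohomology.** A *smooth alteration* of an integral scheme $S$ is a proper, surjective, generically finite map $S'\to S$ with $S'$ smooth and connected. There is always one whose function field contains a given finite extension of $k(S)$ [dJ, Theorem 4.1]. In characteristic zero, resolution of singularities suffices.

Our schemes have finite étale cohomological dimension. The presheaf
$$\mathcal H=R\Gamma_{\text{ét}}(-,\mathbb F_\ell)$$
is $\mathbb A^1$-invariant, and $H^*_{\text{ét}}(\mathbb P^n,\mathbb P^{n-1};\mathbb F_\ell)$ is one-dimensional [SGA4]. Étale cohomology with coefficients in $\mathbb F_\ell$ agrees with $h$-cohomology [SV, §10].

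**(C) The rational case** (Morel; Cisinski–Déglise [CD, Theorem 16.1.4 and §16.2]). *If $-1$ is a sum of squares in a field $F$, then $\mathrm{SH}(F)_{\mathbb Q}\simeq \mathrm{DM}(F,\mathbb Q)$ as tensor categories.*

We need only the consequence that $\mathrm{RHom}(\mathbf 1,\mathbf 1)=\mathbb Q$ for $\Lambda=\mathbb Q$. Levine's proof uses (C) through [L2, §6].

**Until §6 we take $\Lambda=\mathbb F_\ell$.** Call $C\in\mathcal D$ *étale acyclic* if its homology presheaves have zero étale sheafification. The next lemma puts (A) and (B) in the form we need.

**Lemma 1.**

(a) *Let $E\in\mathcal D^{\rm st}$ and $G=\omega E$. Then $G_{\text{ét}}\simeq\mathcal H\otimes G(k)$, naturally in $E$. Every linear form on $H_0G(k)$ is induced by a map $G\to\mathcal H$.*

(b) *Let $K\in\mathcal D$. Suppose that for every smooth connected $S$, every class in $H_*K(S)$ vanishes on some smooth alteration of $S$. Then $\mathrm{Hom}(K,\mathcal H)=0$.*

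*Proof.* (a) Consider the map to $G$ from the constant presheaf $G(k)$. By (A), it is an isomorphism on homology stalks at the rings $\mathcal O^h_{X,x}$ with $x$ closed. These stalks detect isomorphisms of étale sheaves, since an étale family covering all closed points is a cover. So $G_{\text{ét}}\simeq G(k)_{\text{ét}}$.

The complex $G(k)$ is a direct sum of shifts of $\Lambda$. Étale hypercohomology commutes with direct sums, by finite cohomological dimension. Hence $G(k)_{\text{ét}}\simeq\mathcal H\otimes G(k)$.

The resulting map $G\to\mathcal H\otimes G(k)$ is the identity on $\operatorname{Spec}k$. Compose it with the map induced by the given linear form, regarded as a map $G(k)\to\Lambda$.

(b) Alterations are $h$-covers. So smooth schemes form a basis of the $h$-topology, and the homology presheaves of $K$ have zero $h$-sheafification. Such a complex has no nonzero map to $\mathcal H=R\Gamma_h(-,\Lambda)$. ∎

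## 3. Two geometric lemmas

For $t=(t_1,\dots,t_n)$, write $t^N=(t_1^N,\dots,t_n^N)$.

**Lemma 2.** *Let $V\to S\times\mathbb A^n$ be quasi-finite, with second component $t$, and let $f\colon V\to\mathbb A^n$ be any map. For all large $N$, the locus $\{f=t^N\}\subset V$ is quasi-finite over $S$.*

*Proof.* We may assume that $S$ is affine. The residue field of each point of $V$ is finite over that of its image in $S\times\mathbb A^n$. By noetherian induction, $V$ therefore has a finite stratification such that, on each stratum, each coordinate $f_j$ satisfies an equation
$$a_0f_j^e+a_1f_j^{e-1}+\dots+a_e=0,\qquad a_i\in\mathcal O(S)[t_1,\dots,t_n],$$
with $a_0$ nowhere zero on the stratum. Let $d$ bound the total degrees in $t$ of all these coefficients. We show that every $N>dn$ works.

Suppose that $\{f=t^N\}$ is not quasi-finite over $S$. Then its fibre over some closed point contains an integral curve $D$. Shrink $D$ so that it lies in one stratum. We work on the smooth projective model of $D$, and write $(g)_\infty$ for the divisor of poles of a function $g$.

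Choose $j$ so that $\delta=\deg(t_j)_\infty$ is maximal. Since $t$ is quasi-finite on $D$, we have $\delta>0$. Put $B=\sum_i(t_i)_\infty$. Then $\deg B\le n\delta$, and $(a_i)_\infty\le dB$ for all $i$. At a pole $v$ of $f_j$, the identity
$$a_0f_j=-(a_1+a_2f_j^{-1}+\dots+a_ef_j^{1-e})$$
gives $\mathrm{ord}_v(a_0)+\mathrm{ord}_v(f_j)\ge -d\,\mathrm{ord}_v(B)$. Hence $(f_j)_\infty$ is bounded by the effective divisor $\mathrm{div}(a_0)+dB$. Taking degrees and using $f_j=t_j^N$, we get $N\delta\le dn\delta$. So $N\le dn$. ∎

**Lemma 3.** *Let $S$ be smooth and connected, and let $Y\to S$ be quasi-finite. There is a smooth alteration $S'\to S$ such that every point of $Y_{S'}=Y\times_SS'$ has the same residue field as its image in $S'$.*

*Proof.* By Zariski's main theorem, we may assume that $Y$ is finite over $S$. Over each member of a finite affine cover of $S$, choose finitely many algebra generators of $\mathcal O_Y$ and a monic equation for each.

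Choose $S'$ so that all these polynomials split over $k(S')$. Since $S'$ is normal, their roots are regular functions on the corresponding open subsets of $S'$. So the polynomials split over the residue field at every point of those subsets. The residue field extensions of $Y_{S'}\to S'$ are generated by roots of these polynomials, and are therefore trivial. ∎

## 4. Étale acyclic complexes vanish in weight zero

Fix $n\ge1$ and an étale acyclic $C\in\mathcal D$. Let $U=\mathbb G_m^n$, with coordinates $t=(t_1,\dots,t_n)$.

A *pair* $(S,V)$ consists of a smooth scheme $S$ and an étale map $V\to S\times U$. A morphism $(S',V')\to(S,V)$ is a map $S'\to S$ together with a map $V'\to V$ lying over $S'\times U\to S\times U$. For a complex $M$ of presheaves on pairs, define $\rho M\in\mathcal D$ by
$$\rho M(S)=R\Gamma_{\rm Nis}\bigl(S\times U,\;M(S,-)\bigr).$$
In other words, we impose Nisnevich descent in the variable $V$ and evaluate at $(S,S\times U)$. The functor $\rho$ commutes with filtered colimits.

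We regard any $K\in\mathcal D$ as a complex on pairs by setting $K(S,V)=K(V)$. Then $\rho K(S)=K_{\rm Nis}(S\times U)$.

The vector space $Q(V)$ is spanned by the classes $[f]$ of maps $f\colon V\to\mathbb P^n$, and $[f]=0$ when $f^{-1}(0)$ is empty. Let
$$Q^{\rm qf}(S,V)\subset Q(V)$$
be spanned by those $[f]$ for which $f^{-1}(0)$ is quasi-finite over $S$. This is a subpresheaf on pairs, because for any morphism of pairs the map $V'\to V_{S'}$ is étale.

**Lemma 4.** $\mathrm{Hom}\bigl(\rho(Q^{\rm qf}\otimes C),\mathcal H\bigr)=0$.

*Proof.* We verify the hypothesis of Lemma 1(b). Let $S$ be smooth and connected. Consider smooth alterations $S'\to S$, each equipped with a $k(S)$-embedding of $k(S')$ in a fixed algebraic closure of $k(S)$. They form a cofiltered system: there is at most one compatible map between two of them, and by (B) any two are dominated by a third.

The homology presheaves of $Q^{\rm qf}\otimes C$ are $M=Q^{\rm qf}\otimes H_j(C)$. Fix one of them.

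*Step 1. Every element of $M(S,V)$ becomes Nisnevich locally zero on $V_{S'}$ for some $S'$.*

It suffices to treat an element $[f]\otimes a$ with $Z=f^{-1}(0)$ quasi-finite over $S$. Choose an étale cover $\{W_i\to V\}$, with finitely many members, on which $a$ vanishes. Apply Lemma 3 to $\coprod_i W_i\times_VZ\to S$.

For the resulting $S'$, every point of $Z_{S'}$ lifts to some $(W_i)_{S'}$ without extension of its residue field. So the $(W_i)_{S'}$ together with $(V-Z)_{S'}$ form a Nisnevich cover of $V_{S'}$. On each $(W_i)_{S'}$ we have $a=0$, and on $(V-Z)_{S'}$ we have $[f]=0$.

*Step 2. The groups $\overline H^i(V)=\operatorname{colim}_{S'}H^i_{\rm Nis}(V_{S'},M(S',-))$ vanish.*

Here cohomology is that of the associated sheaf. We use induction on $i\geq 0$, for all pairs $(S,V)$ with $S$ connected at once. Take a class $b\in\overline H^i(V)$. After replacing $S$ by an alteration, we may assume that $b$ is defined over $S$.

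There is a Nisnevich cover $W\to V$ such that $b$ maps to zero in $\overline H^i(W)$. For $i>0$, this holds because higher cohomology classes vanish locally. For $i=0$, it follows from Step 1, because $b$ comes locally from sections of $M$.

The filtered colimit of the Čech spectral sequences of the covers $W_{S'}\to V_{S'}$ is
$$E_1^{r,s}=\overline H^s\bigl(W^{\times_V(r+1)}\bigr)\Longrightarrow\overline H^{r+s}(V).$$
Its rows $s<i$ vanish by induction. Hence $\overline H^i(V)\to\overline H^i(W)$ is injective, and $b=0$.

*Step 3.* By (F4), the hypercohomology spectral sequences for $Q^{\rm qf}\otimes C$ on the schemes $S'\times U$ all lie in the columns $0,\dots,\dim S+n$. Their filtered colimit therefore converges, and it is zero by Step 2. Thus
$$\operatorname{colim}_{S'}H_*\bigl(\rho(Q^{\rm qf}\otimes C)(S')\bigr)=0.\qquad ∎$$

**Proposition 5.** *If $C\in\mathcal D$ is étale acyclic, then $\mathrm{RHom}(\mathbf 1,\sigma C)=0$.*

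*Proof.* The object $\mathbb G^n$ is a retract of $\Lambda(U)$, and we are free to shift $C$. So by (F2) and (F3), it suffices to show, for each $n\geq1$, that $\sigma$ kills every map $\Lambda(U)\to P\otimes C$ in $\mathcal D^{\rm eff}$.

*Reformulation.* Put $F=\omega\sigma(Q\otimes C)$, and let $\alpha$ be the composite
$$P\otimes C\xrightarrow{\,q\otimes1\,}Q\otimes C\longrightarrow F.$$
The presheaf $\rho F=F(-\times U)$ is obtained by applying $\omega$ to the internal Hom from $\sigma\Lambda(U)$ to $\sigma(Q\otimes C)$. So Lemma 1(a) applies to it.

For $K\in\mathcal D$ put $\pi(K)=H_0|K(\Delta^\bullet)|$. This functor commutes with filtered colimits, and $\pi(K)=H_0K(k)$ when $K$ is $\mathbb A^1$-invariant. By (F1), $\pi(\rho\alpha)$ is the map
$$\mathrm{Hom}_{\rm eff}(\Lambda(U),P\otimes C)\longrightarrow\mathrm{Hom}\bigl(\sigma\Lambda(U),\sigma(Q\otimes C)\bigr)$$
given by $\sigma$ followed by the isomorphism $\sigma(q\otimes 1)$. We must show that it is zero. By Lemma 1(a), it suffices to prove
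$$\pi(u\circ\rho\alpha)=0\quad\text{for every }u\colon\rho F\to\mathcal H.\tag{1}$$

*Moving.* The translation action of $\mathbb A^n$ on itself extends to $\mathbb P^n$ and fixes $\mathbb P^{n-1}$. So for $N\ge1$ there is a map of presheaves on pairs
$$q_N\colon P\to Q,\qquad [f]\mapsto[f-t^N].$$
Let $\alpha_N\colon P\otimes C\to F$ be defined like $\alpha$, with $q_N$ in place of $q$.

Let $\lambda$ be the coordinate on $\mathbb A^1$. The rule $[f]\otimes a\mapsto[f-\lambda t^N]\otimes a$ gives a map
$$(P\otimes C)(V)\to(Q\otimes C)(V\times\mathbb A^1)\to F(V\times\mathbb A^1),$$
natural in the pair $(S,V)$. It restricts to $\alpha$ at $\lambda=0$ and to $\alpha_N$ at $\lambda=1$. Since $F$ is $\mathbb A^1$-invariant, both restrictions $F(-\times\mathbb A^1)\to F$ are inverse to the same equivalence. So $\alpha\simeq\alpha_N$ as maps of complexes on pairs.

*Conclusion.* Define an increasing sequence of presheaves on pairs by
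$$P_N=\bigcap_{N'\ge N}q_{N'}^{-1}(Q^{\rm qf})\subset P.$$
Their union is $P$, by Lemma 2 applied to $f^{-1}(\mathbb A^n)\subset V$ for each generator $[f]$.

On $P_N\otimes C$, the map $\alpha\simeq\alpha_N$ factors through $Q^{\rm qf}\otimes C$. By Lemma 4, the restriction of $u\circ\rho\alpha$ to $\rho(P_N\otimes C)$ is therefore zero. Since
$$\pi\rho(P\otimes C)=\operatorname{colim}_N\pi\rho(P_N\otimes C),$$
this proves (1). ∎

## 5. The comparison modulo $\ell$

**Proposition 6.** *For $\Lambda=\mathbb F_\ell$, the unit $\Lambda\to\mathrm{RHom}(\mathbf 1,\mathbf 1)$ is an equivalence.*

*Proof.* Put $A=\mathrm{RHom}(\mathbf 1,\mathbf 1)$, and let $(-)^\vee$ denote the linear dual. Since $\mathbf 1$ is compact, the functor $E\mapsto\mathrm{RHom}(\mathbf 1,E)^\vee$ takes colimits to limits. It is therefore represented by some $I\in\mathcal D^{\rm st}$, as in Brown–Comenetz duality. Put $J=\omega I$, so that $J(k)=A^\vee$.

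By Proposition 5, we have $\mathrm{RHom}(C,J)=\mathrm{RHom}(\mathbf 1,\sigma C)^\vee=0$ for every étale acyclic $C$. This means that $J\simeq J_{\text{ét}}$. Lemma 1(a) now gives
$$J\simeq\mathcal H\otimes J(k).\tag{2}$$

By (B), $\mathcal H$ is a local object for $\mathcal D^{\rm eff}$. By (B) and (F3), the graded vector space $\mathrm{Hom}^*_{\rm eff}(\mathbb G^n,\mathcal H)$ is one-dimensional. Since $\mathbb G^n$ is compact, (2) gives
$$\mathrm{Hom}^*(\sigma\mathbb G^n,I)\cong\mathrm{Hom}^*_{\rm eff}(\mathbb G^n,\mathcal H)\otimes\mathrm{Hom}^*(\mathbf 1,I).\tag{3}$$
Graded endomorphisms of $\mathbb G^n$ in $\mathcal D^{\rm eff}$ act through the first factor. Graded endomorphisms of $I$ act through the second factor, by the naturality in Lemma 1(a).

Let $x\colon\mathbf 1[m]\to\mathbf 1$. By (F2), for some $n$ there is a map $y\colon\mathbb G^n[m]\to\mathbb G^n$ in $\mathcal D^{\rm eff}$ with $\sigma y=x\otimes\mathrm{id}$. On the one-dimensional first factor of (3), $y$ acts by zero if $m\ne0$ and by a scalar if $m=0$. In the second case, subtract this scalar from both $x$ and $y$. We claim that now $x=0$.

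Precomposition with $x\otimes\mathrm{id}_{\sigma\mathbb G^n}=\sigma y$ is zero on (3). By bifunctoriality of the tensor product, it agrees up to sign with postcomposition with $x\otimes\mathrm{id}_I$. Since the first factor is nonzero, $x$ must act by zero on
$$\mathrm{Hom}^*(\mathbf 1,I)=(H_*A)^\vee.$$
Up to sign, this action is the transpose of multiplication by $x$ on the ring $H_*A$. Hence $x=x\cdot1=0$.

So $H_*A$ is spanned by $1$. Finally, $1\ne0$. Otherwise (F2) would force $\mathbb G^n=0$ in $\mathcal D^{\rm eff}$ for some $n$, whereas $\mathrm{Hom}^*_{\rm eff}(\mathbb G^n,\mathcal H)\ne0$. ∎

## 6. Proof of the theorem

Now take $\Lambda=\mathbb S$. Let $\Gamma=\mathrm{RHom}(\mathbf 1,-)\colon\mathrm{SH}(k)\to\mathrm{SH}$ be the right adjoint of $c$. We need only the elementary weak form of Morel's connectivity theorem [M], whose proof we include.

**Lemma 7.** *The spectrum $\Gamma(\Sigma^\infty X_+)$ is connective for every smooth $X$.*

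*Proof.* The presheaf $K=\mathbb G^n[n]\otimes\mathbb S(X)$ is $n$-connective. By (F4), $K_{\rm Nis}(\Delta^r\times Y)$ is $(n-r-\dim Y)$-connective for every smooth $Y$. In the skeletal filtration of the realization in (F1), the $r$-th layer is the $r$-fold suspension of a retract of this spectrum. So $LK(Y)$ is $(n-\dim Y)$-connective.

By (F3), the $n$-th term of the colimit (F2) for $\mathbb S(X)$ is the fibre of $LK(\mathbb P^n)\to LK(\mathbb P^{n-1})$. The source is connective and the target is $1$-connective, so the fibre is connective. ∎

*Proof of the Theorem.* Put $R=\Gamma(\mathbf 1)$. The functor $\Gamma c$ preserves colimits. So for every spectrum $E$, the unit $E\to\Gamma cE$ is the map $E\to R\wedge E$ induced by $\mathbb S\to R$. It suffices to show that $(R/\mathbb S)[1/p]=0$.

For a prime field $\Lambda'$, the spectrum $R\wedge H\Lambda'=\Gamma c(H\Lambda')$ is the endomorphism spectrum of the unit in the category of $c(H\Lambda')$-modules. Thus $R/\mathbb S$ has zero $\mathbb F_\ell$-homology for every $\ell\ne p$, by Proposition 6. It has zero rational homology, by (C).

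So every prime acts invertibly on $H_*(R/\mathbb S;\mathbb Z[1/p])$, and this group has zero rationalization. It therefore vanishes. By Lemma 7, $R/\mathbb S$ is connective, so the Hurewicz theorem gives $(R/\mathbb S)[1/p]=0$. ∎

The argument also recovers Levine's homotopy version of the Suslin–Voevodsky theorem [L1, Theorem 3].

**Corollary.** *Suppose $k\subset\mathbb C$, and let $\mathrm{Re}$ be Betti realization. For every effective $E\in\mathrm{SH}(k)$ and every $N\ge1$, the map $\Gamma(E)/N\to\mathrm{Re}(E)/N$ is an equivalence.*

*Proof.* Both sides preserve colimits, so we may take $E=\Sigma^\infty X_+$. Then $\Gamma(E)$ and $\mathrm{Re}(E)$ are connective, and it suffices to compare their $\mathbb F_\ell$-cochains for every prime $\ell$.

As $X$ varies, these cochains give a map of presheaves $C^*(X(\mathbb C);\mathbb F_\ell)\to J(X)$. Its source is $\mathcal H$ by Artin's comparison theorem [SGA4]. Its target is $\mathcal H$ by (2) and Proposition 6. Every endomorphism of $\mathcal H=(\mathbb F_\ell)_{\text{ét}}$ is a scalar. This scalar is nonzero, because for $X=\operatorname{Spec}k$ the map $R\to\mathbb S$ is left inverse to the unit. ∎
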